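\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,mathtools,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tail}{Tail}
\DeclareMathOperator{\diam}{diam}

\title[Self-improving properties via averaged mollifications]
{Self-improving properties for the fractional $p$-Laplacian via averaged mollifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 47G20, 35D30, 35B65}
\keywords{fractional $p$-Laplacian; regional fractional $p$-Laplacian; measurable kernel;
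higher differentiability}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the self-improving theorem of Schikorra and of Lee and Song
for equations with measurable kernels modeled on the fractional $p$-Laplacian or its regional
version: for $1<p<\infty$ and small $\ep>0$, weak solutions with right-hand side in the dual of
$W^{s-\ep(p-1),p}_0$ belong to $W^{s+\ep,p}_{\loc}$. The equation is tested once, with an average
over scales of the difference between the solution and its mollification. The proof uses no
Fourier analysis, no Gehring lemma and no approximation of the equation, and it does not
distinguish $p<2$ from $p\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<s<1<p<\infty$ and let $\Omega\subset\Rn$ be open. We study the equation of
\emph{fractional $p$-Laplacian} type
\begin{equation}\label{eq:frac}
\mathrm{p.v.}\int_{\Rn}K(x,y)\phi(u(x)-u(y))\,dy=f(x)\quad\text{in }\Omega
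\end{equation}
and its \emph{regional} counterpart
\begin{equation}\label{eq:reg}
\mathrm{p.v.}\int_{\Omega}K(x,y)\phi(u(x)-u(y))\,dy=f(x)\quad\text{in }\Omega .
\end{equation}
The symmetric kernel $K$ and the function $\phi:\R\to\R$ are only assumed to be measurable and to
satisfy, for some $\Lambda,\lambda\ge1$,
\begin{equation}\label{eq:struct}
\Lambda^{-1}\le |x-y|^{n+sp}K(x,y)\le\Lambda,\qquad
|\phi(\zeta)|\le\lambda|\zeta|^{p-1},\qquad \phi(\zeta)\zeta\ge\lambda^{-1}|\zeta|^p .
\end{equation}
Put $D=\Rn$ for \eqref{eq:frac} and $D=\Omega$ for \eqref{eq:reg}. In either case, $u$ is called a
weak solution if
\begin{equation}\label{eq:weak}
\int_D\int_D K(x,y)\phi(u(x)-u(y))(\vp(x)-\vp(y))\,dx\,dy=\langle f,\vp\rangle
\quad\text{for all }\vp\in C_c^\infty(\Omega).
\end{equation}
For the De Giorgi--Nash--Moser theory of \eqref{eq:frac} we refer to \cite{DKP14,DKP16}, and for
the probabilistic origin of regional operators to \cite{BBC}.

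Solutions of these equations are more differentiable than their energy space requires, although
the coefficients have no regularity. After the higher integrability result of Bass and Ren
\cite{BR}, this was discovered for $p=2$ by Kuusi, Mingione and Sire \cite{KMS} through a
fractional Gehring lemma; see \cite{SM,BKK} for $p\ge2$. For linear equations, Auscher, Bortz,
Egert and Saari \cite{ABES} found a short proof based on complex interpolation and Shneiberg's
theorem; see also \cite{MS}. Schikorra \cite{Sch} treated \eqref{eq:reg} for $p\ge2$ by a
nonlinear commutator estimate. His strategy, modeled on the stability of the Hodge decomposition
\cite{Iw,IS}, is to test with a fractional Laplacian of order $\ep p$ and to absorb an error of
size $O(\ep)$.

Lee and Song \cite{LS} carried this strategy through for \eqref{eq:reg} with $p<2$ and for
\eqref{eq:frac} with all $p>1$. Their result has since been used in Calder\'on--Zygmund theory
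\cite{SS}, and theirs is the only proof we know that covers $p<2$. It has three main parts. The
commutator is bounded by a logarithmic potential estimate, proved by Littlewood--Paley theory and
Mikhlin's theorem. The term to be absorbed is not known to be finite, so the equation is
regularized, and the approximate solutions are shown to be more differentiable and to converge.
Finally, localization lemmas, separate for $p<2$ and $p\geq 2$, produce an equation for a cut-off
of the solution.

Here we keep Schikorra's strategy, but choose a test function that makes all three parts
unnecessary. Let $v$ be a cut-off of $u$, let $v_r$ be its mollification at scale $r$, and set
\[
\xi=\ep p\int_\rho^\infty(v-v_r)\,\frac{dr}{r^{1+\ep p}},\qquad \rho>0 .
\]
Roughly speaking, $v-v_r$ has the same increments as $v$ at distances below $r$, and negligible
ones at distances above $r$. The increments of $\xi$ are therefore those of $v$ multiplied by
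$\max\{|x-y|,\rho\}^{-\ep p}$, up to an error. The error carries the factor $\ep$ in front of the
integral, and H\"older's inequality bounds it. Since the weight is bounded, $\xi$ lies in the
energy space and all terms are finite from the start. We let $\rho\to0$ by monotone convergence at
the very end.

For $\rho=0$ and a radial mollifier, $\xi$ is formally a multiple of $(-\Delta)^{\ep p/2}v$, so
Lemma~\ref{lem:test} below is a truncated form of the commutator estimate of \cite{Sch}.
Integrating a decomposition of a function against a power of its parameter is an old device. It
underlies the commutator theorems of real interpolation \cite{JRW}, which Milman \cite{Mil}
connected with \cite{IS}, and Lewis's use of Lipschitz truncations \cite{Lew}. An elementary
passage from an inequality integrated over scales to fractional differentiability also appears,
for a different problem, in \cite[Lemma 4.1]{DKMS}. No result of these papers is used below.

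To state the theorems, let $\ep_*=\frac{\min\{s,1-s\}}{2(p+2)}$. For $0<\ep\le\ep_*$ and
$0\le\theta\le\ep$ we always write
\begin{equation}\label{eq:exp}
t=s-\ep(p-1),\qquad \sigma=s+\ep-\theta,\qquad q=\frac{np}{n-\theta p}.
\end{equation}
Here $\theta p\le1/4$, so $p\le q\le 4p/3$. The basic case is $\theta=0$, in which
$W^{\sigma,q}=W^{s+\ep,p}$. The function spaces and the tail are defined in Section~\ref{sec:pre}.

\subsection{Regional fractional $p$-Laplacian}
The first theorem is \cite[Theorem 1.1]{LS} if $p<2$, and goes back to \cite{Sch} if $p\ge2$. The
set $\Omega$ may be unbounded.

\begin{theorem}\label{thm:reg}
Assume \eqref{eq:struct}. There is $\ep_0=\ep_0(n,s,p,\Lambda,\lambda)\in(0,\ep_*]$ with the
following property. Let $0<\ep\le\ep_0$ and $0\le\theta\le\ep$, and let $u\in W^{s,p}(\Omega)$ be a
weak solution to \eqref{eq:reg} with $f\in(W^{t,p}_0(\Omega))^*$. Then
$u\in W^{\sigma,q}_{\loc}(\Omega)$, and for every bounded open set $\Omega_1\Subset\Omega$,
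\[
[u]_{W^{\sigma,q}(\Omega_1)}\le c\,\|f\|_{(W^{t,p}_0(\Omega))^*}^{\frac1{p-1}}
+c\,[u]_{W^{s,p}(\Omega)},\qquad c=c(n,s,p,\Lambda,\lambda,\Omega_1,\Omega).
\]
\end{theorem}

\subsection{Fractional $p$-Laplacian}
The second theorem is \cite[Theorem 1.2]{LS}.

\begin{theorem}\label{thm:frac}
Assume \eqref{eq:struct}, and let $0<\ep\le\ep_0$ and $0\le\theta\le\ep$ with the same $\ep_0$. Let
$u\in W^{s,p}_{\loc}(\Omega)\cap L^{p-1}_{sp}(\Rn)$ be a weak solution to \eqref{eq:frac} with
$f\in(W^{t,p}_0(\Omega))^*$. Then $u\in W^{\sigma,q}_{\loc}(\Omega)$, and for every ball
$B_{2r}\Subset\Omega$,
\begin{equation}\label{eq:main}
[u]_{W^{\sigma,q}(B_r)}\le c\,[f]_{(W^{t,p}_0(B_{2r}))^*}^{\frac1{p-1}}
+c\,r^{-\ep}[u]_{W^{s,p}(B_{2r})}+c\,r^{-s-\ep+\frac np}\tail(u-(u)_{B_r};B_{3r/2})
\end{equation}
with $c=c(n,s,p,\Lambda,\lambda)$.
\end{theorem}

\begin{remark}[The dual norm]
In \eqref{eq:main}, $[f]$ is dual to the Gagliardo seminorm, as in \cite{Sch}; this makes the
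estimate scale invariant. In \cite{LS} it is written with the norm $\|f\|$ dual to the full Sobolev
norm. Since $[f]\le c(1+r^t)\|f\|$ by \eqref{eq:dual}, that form follows with
$c=c(n,s,p,\Lambda,\lambda)$ for $r\le1$, and for all radii if $c$ may also depend on
$\diam\Omega$. Without such a dependence it fails on large balls; see Remark~\ref{rem:large}.
\end{remark}

\begin{remark}[Systems]
The proof applies verbatim to vector-valued $u$, with products read as scalar products. It does not
use the symmetry of $K$.
\end{remark}

Section~\ref{sec:pre} fixes the notation and records some standard inequalities. The substance of
the proof is in Section~\ref{sec:test}. Theorems~\ref{thm:reg} and \ref{thm:frac} are deduced in
Sections~\ref{sec:reg} and \ref{sec:frac}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Unless stated otherwise, constants $c$ depend at most on $n,s,p,\Lambda,\lambda$. They never depend
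on $\ep$, $\theta$ or $\rho$. We write $p'=p/(p-1)$, $L^p=L^p(\Rn)$, and $(g)_B$ for the mean of
$g$ over $B$. Further,
\[
\delta g(x,y)=g(x)-g(y),\qquad \delta_hg(y)=g(y+h)-g(y),\qquad
dm=\frac{dx\,dy}{|x-y|^{n+sp}},\qquad Q=B_2\times B_2 .
\]
With $\gamma=\frac12\min\{s,1-s\}$, the orders $t$, $s$, $\sigma$ and $s+\ep$ all lie in
$[\gamma,1-\gamma]$.

\subsection{Fractional Sobolev spaces and dual spaces}
For $0<\tau<1$ and an open set $U$, the space $W^{\tau,p}(U)$ is normed by
$\|g\|_{L^p(U)}+[g]_{W^{\tau,p}(U)}$, where
\[
[g]_{W^{\tau,p}(U)}^p=\int_U\int_U\frac{|\delta g|^p}{|x-y|^{n+\tau p}}\,dx\,dy .
\]
The functions in $W^{\tau,p}(\Rn)$ that vanish outside $U$ form the subspace $W^{\tau,p}_0(U)$.
Besides the norm $\|f\|_{(W^{t,p}_0(U))^*}$ of the dual space, we use
\[
[f]_{(W^{t,p}_0(U))^*}=\sup\big\{|\langle f,\vp\rangle|:\vp\in C_c^\infty(U),\
[\vp]_{W^{t,p}(\Rn)}\le1\big\}.
\]
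For $\vp\in C_c^\infty(B_{2r})$, restricting the double integral to
$B_{2r}\times(B_{3r}\setminus B_{2r})$ shows that
\begin{equation}\label{eq:dual}
\|\vp\|_{L^p}\le c\,r^t[\vp]_{W^{t,p}(\Rn)},\quad\text{and hence}\quad
[f]_{(W^{t,p}_0(B_{2r}))^*}\le c\,(1+r^t)\|f\|_{(W^{t,p}_0(B_{2r}))^*}.
\end{equation}
For balls $B,B'\subset U$ and any $p\ge1$, Jensen's inequality gives the Poincar\'e inequality
\begin{equation}\label{eq:poinc}
\int_{B'}|g-(g)_B|^p\,dx\le\frac{\diam(B\cup B')^{n+\tau p}}{|B|}\,[g]^p_{W^{\tau,p}(U)} .
\end{equation}

\subsection{Tail and tail spaces}
We set
\[
\tail(g;B_r(x_0))=\bigg(r^{sp}\int_{\Rn\setminus B_r(x_0)}
\frac{|g(y)|^{p-1}}{|y-x_0|^{n+sp}}\,dy\bigg)^{\frac1{p-1}} .
\]
The space $L^{p-1}_{sp}(\Rn)$ consists of the locally integrable functions all of whose tails are
finite.

\subsection{Technical results}
The facts in this subsection are standard. We begin with the product rule.

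\begin{lemma}\label{lem:prod}
Let $\chi\in C^1_c(B_2)$ with $0\le\chi\le1$, and let $g\in L^p(B_2)$ be extended by zero. Then
\[
\delta(\chi g)=\one_Q\,\chi(x)\,\delta g+E,\qquad\text{where}\quad
\iint_{\R^{2n}}\frac{|E|^p}{|x-y|^{n+\tau p}}\,dx\,dy\le c\,\|g\|^p_{L^p(B_2)}
\]
for all $\tau\in[\gamma,1-\gamma]$, with $c=c(n,s,p,\chi)$. In particular,
$[\chi g]_{W^{\tau,p}(\Rn)}\le[g]_{W^{\tau,p}(B_2)}+c\,\|g\|_{L^p(B_2)}$.
\end{lemma}

\begin{proof}
We have $E=g(y)\delta\chi$ if $y\in B_2$, and $E=g(x)\delta\chi$ otherwise. Now use
$|\delta\chi|\le c\min\{1,|x-y|\}$ and $\int_{\Rn}\min\{1,|h|\}^p|h|^{-n-\tau p}\,dh\le c$.
\end{proof}

Fix a nonnegative $\mu\in C_c^\infty(B_1)$ with integral one. For $v\in L^p$ put
\[
\mu_r=r^{-n}\mu(\cdot/r),\qquad v_r=\mu_r*v,\qquad
\omega(r)=r^{-n}\int_{B_r(0)}\|\delta_zv\|_{L^p}\,dz .
\]

\begin{lemma}\label{lem:moll}
We have
\begin{equation}\label{eq:moll}
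\|v-v_r\|_{L^p}+r\|\nabla v_r\|_{L^p}+r\|\partial_rv_r\|_{L^p}\le c(n)\,\omega(r).
\end{equation}
Moreover, for every nonincreasing function $g\ge0$ on $(0,\infty)$ and every $h\in\Rn$,
\begin{equation}\label{eq:fub}
\int_0^\infty\min\Big\{1,\frac{|h|}r\Big\}g(r)\,\omega(r)\,\frac{dr}r
\le\int_{\Rn}\min\Big\{1,\frac{|h|}{|z|}\Big\}g(|z|)\,\|\delta_zv\|_{L^p}\,\frac{dz}{|z|^n}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\int\mu_r=1$, while $\nabla\mu_r$ and $\partial_r\mu_r$ have integral zero, each of
$v-v_r$, $r\nabla v_r$, $r\partial_rv_r$ has the form $\int_{B_r(0)}k(z)\delta_zv\,dz$ with
$|k|\le c\,r^{-n}$. This gives \eqref{eq:moll}. For \eqref{eq:fub}, exchange the order of
integration, and use monotonicity in $r$ together with
$\int_{|z|}^\infty r^{-n-1}\,dr\le|z|^{-n}$.
\end{proof}

Next comes Schur's test. We write $L^p_*=L^p(\Rn,|z|^{-n}dz)$ and, for $a\ge0$,
\[
Sa(h)=\int_{\Rn}\min\Big\{\frac{|z|}{|h|},\frac{|h|}{|z|}\Big\}^{\gamma}a(z)\,\frac{dz}{|z|^n}.
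\]

\begin{lemma}\label{lem:schur}
For $p\le q\le\infty$ we have $\|Sa\|_{L^q_*}\le c(n,s)\|a\|_{L^p_*}$.
\end{lemma}

\begin{proof}
The kernel is symmetric and bounded by one, and $S1$ is the constant
$\kappa=2|\mathbb S^{n-1}|/\gamma$. By H\"older's inequality, $(Sa)^p\le\kappa^{p-1}S(a^p)$. This
gives the cases $q=p$ and $q=\infty$, and hence all the others.
\end{proof}

The last lemma is the classical Sobolev embedding, see \cite[Theorem 6.5.1]{BL}, and is needed only
for $\theta>0$. We include a proof to show that the constant is independent of $\ep$ and $\theta$.

\begin{lemma}\label{lem:emb}
With the exponents \eqref{eq:exp}, every $v\in W^{s+\ep,p}(\Rn)$ satisfies
$[v]_{W^{\sigma,q}(\Rn)}\le c\,[v]_{W^{s+\ep,p}(\Rn)}$.
\end{lemma}

\begin{proof}
The function $\mu_r*v_r$ tends to $v$ in $L^p$ as $r\to0$, and to zero uniformly as $r\to\infty$.
Its derivative in $r$ is $2\mu_r*\partial_rv_r$. Since
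$\|\delta_h\mu_r\|_{L^{n/(n-\theta)}}\le c\,r^{-\theta}\min\{1,|h|/r\}$, Young's convolution
inequality and Lemma~\ref{lem:moll} give
\[
\|\delta_hv\|_{L^q}\le2\int_0^\infty\|(\delta_h\mu_r)*\partial_rv_r\|_{L^q}\,dr
\le c\int_{\Rn}\min\Big\{1,\frac{|h|}{|z|}\Big\}|z|^{-\theta}\|\delta_zv\|_{L^p}\frac{dz}{|z|^n}.
\]
As $\sigma\in[\gamma,1-\gamma]$, it follows that $|h|^{-\sigma}\|\delta_hv\|_{L^q}\le c\,Sa(h)$ for
$a(z)=|z|^{-s-\ep}\|\delta_zv\|_{L^p}$. Take the $L^q_*$ norm and apply Lemma~\ref{lem:schur}.
\end{proof}

\section{The test function and the local estimate}\label{sec:test}

For $0<\ep\le\ep_*$ and $\rho>0$, define the bounded weight
\[
w(r)=\max\{r,\rho\}^{-\ep p}.
\]
It is nonincreasing, while $r^{\ep p}w(r)$ is nondecreasing and at most one. As a function on
$\R^{2n}$, $w$ stands for $w(|x-y|)$, and we put
\[
\|H\|_w=\bigg(\iint_{\R^{2n}}|H(x,y)|^p\,w\,dm\bigg)^{1/p}.
\]
If $v\in W^{s,p}(\Rn)$, then $\|\delta v\|_w$ is finite, and it increases to
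$[v]_{W^{s+\ep,p}(\Rn)}$ as $\rho\searrow0$. The following lemma says that $w\,\delta v$ is almost
the increment of a function.

\begin{lemma}\label{lem:test}
For every $v\in W^{s,p}(\Rn)$ there is $\xi\in W^{s,p}(\Rn)$ such that
\begin{equation}\label{eq:test}
\delta\xi=w\,(\delta v+R)\qquad\text{with}\qquad\|R\|_w\le c_0\,\ep\,\|\delta v\|_w ,
\end{equation}
where $c_0=c_0(n,s,p)$. Moreover, $[\xi]_{W^{t,p}(\Rn)}\le(1+c_0\ep)\|\delta v\|_w$.
\end{lemma}

\begin{proof}
The measure $d\nu=-w'(r)\,dr$ on $(0,\infty)$ is finite and satisfies
\[
\nu((r,\infty))=w(r),\qquad d\nu\le\ep p\,w(r)\,\frac{dr}r .
\]
Set $\xi=\int_0^\infty(v-v_r)\,d\nu(r)$. Mollification does not increase the $W^{s,p}$ norm, so
$\xi\in W^{s,p}(\Rn)$. Define $R$ by the identity in \eqref{eq:test}, and put $R_h(y)=R(y+h,y)$.
Splitting the integral at $r=|h|$, we find
\[
w(|h|)R_h=\delta_h\xi-w(|h|)\,\delta_hv
=\int_0^{|h|}\delta_h(v-v_r)\,d\nu(r)-\int_{|h|}^\infty\delta_hv_r\,d\nu(r).
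\]
In $L^p$, the first integrand is bounded by $2\|v-v_r\|_{L^p}$ and the second by
$|h|\,\|\nabla v_r\|_{L^p}$. Hence Lemma~\ref{lem:moll} gives
\begin{equation}\label{eq:Rh}
\begin{split}
w(|h|)\|R_h\|_{L^p}&\le c\,\ep\int_0^\infty\min\Big\{1,\frac{|h|}r\Big\}w(r)\,\omega(r)\frac{dr}r\\
&\le c\,\ep\int_{\Rn}\min\Big\{1,\frac{|h|}{|z|}\Big\}w(|z|)\,\|\delta_zv\|_{L^p}\frac{dz}{|z|^n}.
\end{split}
\end{equation}
Let $a(z)=|z|^{-s}w(|z|)^{1/p}\|\delta_zv\|_{L^p}$ and $b(h)=|h|^{-s}w(|h|)^{1/p}\|R_h\|_{L^p}$, so
that $\|a\|_{L^p_*}=\|\delta v\|_w$ and $\|b\|_{L^p_*}=\|R\|_w$. Then \eqref{eq:Rh} reads
\[
b(h)\le c\,\ep\int_{\Rn}\min\Big\{1,\frac{|h|}{|z|}\Big\}\Big(\frac{|z|}{|h|}\Big)^{s}
\Big(\frac{w(|z|)}{w(|h|)}\Big)^{1/p'}a(z)\,\frac{dz}{|z|^n}.
\]
If $|z|\ge|h|$, then $w(|z|)\le w(|h|)$, and the kernel is at most $(|h|/|z|)^{1-s}$. If
$|z|<|h|$, then $w(|z|)/w(|h|)\le(|h|/|z|)^{\ep p}$, and the kernel is at most $(|z|/|h|)^t$. Thus
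$b\le c\,\ep\,Sa$, and Lemma~\ref{lem:schur} proves \eqref{eq:test}. Finally, since
$|x-y|^{\ep p}\le1/w$,
\[
[\xi]^p_{W^{t,p}(\Rn)}=\iint_{\R^{2n}}|\delta\xi|^p|x-y|^{\ep p(p-1)}\,dm
\le\iint_{\R^{2n}}|\delta\xi|^pw^{1-p}\,dm=\|\delta v+R\|_w^p . \qedhere
\]
\end{proof}

We now use $\xi$ as a test function. From here on,
\[
L=\Lambda\lambda,\qquad \ep_0=\min\Big\{\ep_*,\frac1{2c_0L^2}\Big\},\qquad
0<\ep\le\ep_0,\qquad 0\le\theta\le\ep .
\]

\begin{proposition}\label{prop:local}
Let $u\in W^{s,p}(B_2)$, and let $F$ be a measurable function on $Q$ with
\begin{equation}\label{eq:F}
|F|\le L|\delta u|^{p-1},\qquad F\,\delta u\ge L^{-1}|\delta u|^p .
\end{equation}
Suppose that, for some $M\ge0$,
\begin{equation}\label{eq:M}
\bigg|\iint_QF\,\delta\vp\,dm\bigg|\le M^{p-1}[\vp]_{W^{t,p}(\Rn)}
\quad\text{for all }\vp\in C_c^\infty(B_{3/2}).
\end{equation}
Then $[u]_{W^{\sigma,q}(B_1)}\le c\,N$, where $N=M+[u]_{W^{s,p}(B_2)}$.
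\end{proposition}

\begin{proof}
Since $F\in L^{p'}(Q,m)$, mollification extends \eqref{eq:M} to every $\vp\in W^{s,p}(\Rn)$ with
compact support in $B_{3/2}$. Fix $\eta\in C_c^\infty(B_{3/2})$ with $0\le\eta\le1$ and $\eta=1$ on
$B_1$. Both $\eta^{p'}$ and $\eta^p$ are of class $C^1$. Put
\[
v=\eta^{p'}(u-(u)_{B_1}),\qquad U=\one_Q\,\eta(x)^{p'}\delta u,\qquad X=\|U\|_w .
\]
Then $X<\infty$, because $w$ is bounded. By Lemma~\ref{lem:prod}, \eqref{eq:poinc} and
$w\le|x-y|^{-\ep p}$, we have $v\in W^{s,p}(\Rn)$ and
\begin{equation}\label{eq:v}
\delta v=U+E,\qquad\|E\|_w\le c\,N,\qquad\|\delta v\|_w\le X+c\,N .
\end{equation}
Let $\xi$ and $R$ be given by Lemma~\ref{lem:test}, and set $\vp=\eta^p(\xi-(\xi)_{B_1})$. By
Lemma~\ref{lem:prod} and \eqref{eq:poinc} again, $\vp$ is admissible in \eqref{eq:M}, and
\[
\delta\vp=\one_Q\,\eta(x)^p\delta\xi+E',\qquad
[\vp]_{W^{t,p}(\Rn)}+\|E'\|_{L^p(m)}\le c\,[\xi]_{W^{t,p}(\Rn)}\le c\,(X+N).
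\]
On $Q$ we therefore have
\[
\delta\vp=\eta(x)^p\,w\,(U+E+R)+E' .
\]
Since $\eta^p=(\eta^{p'})^{p-1}$, assumption \eqref{eq:F} gives $\eta(x)^p|F|\le L|U|^{p-1}$ and
$\eta(x)^pFU\ge L^{-1}|U|^p$. Using H\"older's inequality, \eqref{eq:M}, \eqref{eq:test} and
\eqref{eq:v}, we obtain
\begin{align*}
L^{-1}X^p&\le\iint_Q\eta(x)^pFU\,w\,dm\\
&=\iint_QF\,\delta\vp\,dm-\iint_QFE'\,dm-\iint_Q\eta(x)^pF\,(E+R)\,w\,dm\\
&\le M^{p-1}[\vp]_{W^{t,p}(\Rn)}+L[u]^{p-1}_{W^{s,p}(B_2)}\|E'\|_{L^p(m)}
+LX^{p-1}\big(\|E\|_w+\|R\|_w\big)\\
&\le c\,N^{p-1}(X+N)+c\,NX^{p-1}+c_0L\,\ep\,X^p .
\end{align*}
By the choice of $\ep_0$, the last term is at most half of the left-hand side. As $X$ is finite,
Young's inequality yields $X\le c\,N$, and so $\|\delta v\|_w\le c\,N$. Neither $v$ nor $c$ depends
on $\rho$. Letting $\rho\searrow0$, we get $[v]_{W^{s+\ep,p}(\Rn)}\le c\,N$ by monotone
convergence. Since $v=u-(u)_{B_1}$ on $B_1$, Lemma~\ref{lem:emb} finishes the proof.
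\end{proof}

In both equations, the interactions with the exterior of a ball can be moved to the right-hand
side.

\begin{corollary}\label{cor:ball}
Let $u$ and $f$ be as in Theorem~\ref{thm:reg} or Theorem~\ref{thm:frac}, let $D$ be as in
\eqref{eq:weak}, and let $B_{2r}=B_{2r}(x_0)\Subset\Omega$. Then
\[
[u]_{W^{\sigma,q}(B_r)}\le c\,[f]_{(W^{t,p}_0(B_{2r}))^*}^{\frac1{p-1}}
+c\,r^{-\ep}[u]_{W^{s,p}(B_{2r})}
+c\,r^{-s-\ep+\frac np}\tail\big(\one_D(u-(u)_{B_r});B_{2r}\big).
\]
\end{corollary}

\begin{proof}
Replace $u$, $K$ and $f$ by $u(x_0+rx)$, $r^{n+sp}K(x_0+rx,x_0+ry)$ and $r^{sp}f(x_0+rx)$, the last
in the sense of distributions. This preserves \eqref{eq:struct} and \eqref{eq:weak}, and multiplies
each of the four terms of the estimate by $r^{s+\ep-n/p}$. So we may assume $x_0=0$ and $r=1$.

The function $F=|x-y|^{n+sp}K\,\phi(\delta u)$ satisfies \eqref{eq:F}. Write
$\bar u=u-(u)_{B_1}$, and let $T=\tail(\one_D\bar u;B_2)$, which we may assume finite. For
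$x\in B_{3/2}$ and $y\notin B_2$ we have $|x-y|\ge|y|/4$. Hence, for
$\vp\in C_c^\infty(B_{3/2})$, \eqref{eq:weak} gives
\begin{align*}
\bigg|\iint_QF\,\delta\vp\,dm-\langle f,\vp\rangle\bigg|
&\le2L\int_{B_{3/2}}|\vp(x)|\int_{D\setminus B_2}
\frac{|\bar u(x)-\bar u(y)|^{p-1}}{|x-y|^{n+sp}}\,dy\,dx\\
&\le c\int_{B_{3/2}}|\vp|\,\big(|\bar u|^{p-1}+T^{p-1}\big)\,dx
\le c\,\big(\|\bar u\|_{L^p(B_2)}+T\big)^{p-1}\|\vp\|_{L^p}.
\end{align*}
By \eqref{eq:dual} and \eqref{eq:poinc}, condition \eqref{eq:M} holds with
\[
M=c\,\Big([f]_{(W^{t,p}_0(B_2))^*}^{\frac1{p-1}}+[u]_{W^{s,p}(B_2)}+T\Big),
\]
and Proposition~\ref{prop:local} applies.
\end{proof}

\section{The regional fractional $p$-Laplacian case}\label{sec:reg}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $B_{2r}=B_{2r}(x_0)\Subset\Omega$ with $r\le1$. The measure $r^{sp}|y-x_0|^{-n-sp}\,dy$ on
$\Rn\setminus B_{2r}$ has mass $c$, and $|x-y|\le2|y-x_0|$ for $x\in B_r$ and $y\notin B_{2r}$. By
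the inequalities of H\"older and Jensen,
\[
\tail\big(\one_\Omega(u-(u)_{B_r});B_{2r}\big)^p
\le c\,r^{sp}\int_{\Omega\setminus B_{2r}}\frac{|u(y)-(u)_{B_r}|^p}{|y-x_0|^{n+sp}}\,dy
\le c\,r^{sp-n}[u]^p_{W^{s,p}(\Omega)} .
\]
So Corollary~\ref{cor:ball} and \eqref{eq:dual} give
\begin{equation}\label{eq:regball}
[u]_{W^{\sigma,q}(B_r)}\le c\,\|f\|_{(W^{t,p}_0(\Omega))^*}^{\frac1{p-1}}
+c\,r^{-\ep}[u]_{W^{s,p}(\Omega)} .
\end{equation}

It remains to pass from balls to $\Omega_1$; constants may now depend on $\Omega_1$ and $\Omega$.
Choose $r\le1$ and finitely many points $x_i$ such that $B_{2r}(x_i)\Subset\Omega$ and the balls
$B_{r/2}(x_i)$ cover $\Omega_1$. Put $B^i=B_r(x_i)$ and $G=\bigcup_iB^i$. Applying
\eqref{eq:poinc} twice, we get
\[
\|u-(u)_{B^1}\|_{L^q(B^i)}\le\|u-(u)_{B^i}\|_{L^q(B^i)}+c\,|(u)_{B^i}-(u)_{B^1}|
\le c\,[u]_{W^{\sigma,q}(B^i)}+c\,[u]_{W^{s,p}(G)} .
\]
Any two points of $\Omega_1$ at distance less than $r/2$ lie in a common $B^i$. The remaining
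pairs contribute at most $c\,\|u-(u)_{B^1}\|^q_{L^q(\Omega_1)}$ to
$[u]^q_{W^{\sigma,q}(\Omega_1)}$. Therefore
\begin{equation}\label{eq:cover}
\|u-(u)_{B^1}\|_{W^{\sigma,q}(\Omega_1)}
\le c\sum_i[u]_{W^{\sigma,q}(B^i)}+c\,[u]_{W^{s,p}(G)} .
\end{equation}
Together with \eqref{eq:regball}, this proves the theorem.
\end{proof}

\section{The fractional $p$-Laplacian case}\label{sec:frac}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Since $\tail(g;B_{2r})\le c\tail(g;B_{3r/2})$, estimate \eqref{eq:main} is
Corollary~\ref{cor:ball} with $D=\Rn$. Its right-hand side is finite by the assumptions and
\eqref{eq:dual}. Inequality \eqref{eq:cover} does not use the equation, and $G\Subset\Omega$, so
$u\in W^{\sigma,q}_{\loc}(\Omega)$.
\end{proof}

\begin{remark}\label{rem:large}
One cannot replace $[f]$ by $\|f\|$ in \eqref{eq:main} with a constant that is uniform over all
radii and domains. Take $p=2$, $\theta=0$, $\phi(\zeta)=\zeta$, $K=|x-y|^{-n-2s}$ and
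$\Omega=B_{3r}$. The function $u(x)=\cos(x_1/\ell)$, $\ell>0$, solves \eqref{eq:frac} with
$f=c\,\ell^{-2s}u$, and
\[
\|f\|_{(W^{t,2}_0(B_{2r}))^*}\le\|f\|_{L^2(B_{2r})}\le c\,r^{n/2}\ell^{-2s}.
\]
As $r\to\infty$, the tail stays bounded and
$r^{-n/2}[u]_{W^{\tau,2}(B_r)}\to c(n,\tau)\,\ell^{-\tau}$ with $c(n,\tau)>0$. Dividing the supposed
estimate by $r^{n/2}$ and letting $r\to\infty$ would give $\ell^{-s-\ep}\le c\,\ell^{-2s}$. This is
false for large $\ell$, because $\ep<s$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABES} P. Auscher, S. Bortz, M. Egert and O. Saari,
\emph{Nonlocal self-improving properties: a functional analytic approach},
Tunis. J. Math. \textbf{1} (2019), 151--183.

\bibitem{BR} R. F. Bass and H. Ren,
\emph{Meyers inequality and strong stability for stable-like operators},
J. Funct. Anal. \textbf{265} (2013), 28--48.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om,
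\emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{BBC} K. Bogdan, K. Burdzy and Z.-Q. Chen,
\emph{Censored stable processes},
Probab. Theory Related Fields \textbf{127} (2003), 89--152.

\bibitem{BKK} S.-S. Byun, K. Kim and D. Kumar,
\emph{Regularity results for a class of nonlocal double phase equations with VMO coefficients},
arXiv:2303.07749.

\bibitem{DKMS} C. De Filippis, J. Kristensen, G. Mingione and A. Strong,
\emph{The singular set of minima of multiple integrals}, arXiv:2609.11546.

\bibitem{DKP14} A. Di Castro, T. Kuusi and G. Palatucci,
\emph{Nonlocal Harnack inequalities},
J. Funct. Anal. \textbf{267} (2014), 1807--1836.

\bibitem{DKP16} A. Di Castro, T. Kuusi and G. Palatucci,
\emph{Local behavior of fractional $p$-minimizers},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1279--1299.

\bibitem{Iw} T. Iwaniec,
\emph{$p$-harmonic tensors and quasiregular mappings},
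Ann. of Math. (2) \textbf{136} (1992), 589--624.

\bibitem{IS} T. Iwaniec and C. Sbordone,
\emph{Weak minima of variational integrals},
J. Reine Angew. Math. \textbf{454} (1994), 143--161.

\bibitem{JRW} B. Jawerth, R. Rochberg and G. Weiss,
\emph{Commutator and other second order estimates in real interpolation theory},
Ark. Mat. \textbf{24} (1986), 191--219.

\bibitem{KMS} T. Kuusi, G. Mingione and Y. Sire,
\emph{Nonlocal self-improving properties},
Anal. PDE \textbf{8} (2015), 57--114.

\bibitem{LS} H.-S. Lee and K. Song,
\emph{Self-improving properties for the fractional $p$-Laplacian via nonlinear commutators},
arXiv:2606.26610.

\bibitem{Lew} J. L. Lewis,
\emph{On very weak solutions of certain elliptic systems},
Comm. Partial Differential Equations \textbf{18} (1993), 1515--1537.

\bibitem{MS} T. Mengesha and A. J. Salgado,
\emph{Self-improving properties for a class of elliptic and parabolic equations on bounded
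domains}, arXiv:2606.06677.

\bibitem{Mil} M. Milman,
\emph{A commutator theorem with applications},
Collect. Math. \textbf{44} (1993), 201--210.

\bibitem{Sch} A. Schikorra,
\emph{Nonlinear commutators for the fractional $p$-Laplacian and applications},
Math. Ann. \textbf{366} (2016), 695--720.

\bibitem{SM} J. M. Scott and T. Mengesha,
\emph{Self-improving inequalities for bounded weak solutions to nonlocal double phase equations},
Commun. Pure Appl. Anal. \textbf{21} (2022), 183--212.

\bibitem{SS} A. Sen and F. Sk,
\emph{Calder\'on--Zygmund type estimates for fractional $p$-Poisson equations in the subquadratic
case}, arXiv:2612.00382.

\end{thebibliography}

\end{document}
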